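\documentclass{elsarticle}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\seq}{\rightarrow}
\newcommand{\impl}{\supset}
\newcommand{\sub}[2]{[#1\backslash #2]}
\newcommand{\LK}{\mathbf{LK}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Base}{\mathfrak{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Tm}{\mathrm{T}}
\newcommand{\Key}{\mathit{Key}}
\newcommand{\Ne}{\mathit{Ne}}
\newcommand{\Col}{\mathrm{Col}}

\begin{document}
\begin{frontmatter}
\title{Incompressible Proofs and the Hardness of Cut-Introduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
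We determine limits of proof compression in classical first-order logic that hold for arbitrary cut-formulas. We construct sets of Horn clauses of size $n^{O(1)}$ which have cut-free refutations of size $2^n n^{O(1)}$, while every refutation with cuts has size above $2^{n-4}$. A variant gives the same result for the number of inferences, also in logic with equality. It follows that cut-introduction has no non-trivial approximation algorithm unless $\mathrm{P}=\mathrm{NP}$: given a cut-free proof of size $N$, it is NP-hard to tell whether $\Pi_1$-cuts reduce the size to $N^\varepsilon$ or no cuts at all reduce it below $N^{1-\varepsilon}$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A proof that uses lemmas can be non-elementarily shorter than every cut-free proof of the same theorem~\cite{Statman,Orevkov}. Automated theorem provers mostly return analytic proofs, so one would like to obtain some of this saving by post-processing their output. Hetzl, Leitsch, Reis and Weller~\cite{HLRW} gave a method for this task, which is known as \emph{cut-introduction}. It compresses the terms of a Herbrand-sequent by a tree grammar and then computes $\Pi_1$-cuts that realize the grammar. In favourable cases the saving is exponential. The method has since been extended to equality~\cite{HLRTW} and to a $\Pi_2$-cut~\cite{LL}.

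The paper~\cite{HLRW} ends by asking for the complexity of the minimization involved, for incompressible instances, and for lower bounds on the size of the lemmas. These questions are posed for grammars, but they have counterparts which concern the cut rule itself. Can one exhibit short statements whose long cut-free proofs admit no substantial abbreviation, whichever lemmas are used? And when a substantial abbreviation exists, can it be found efficiently from the cut-free proof?

In this paper we answer both questions with no restriction on the cut-formulas.
\begin{enumerate}
\item There are explicit sets $\Gamma_n$ of Horn clauses, of size $n^{O(1)}$, such that $\Gamma_n\seq$ has a cut-free proof of size $2^n n^{O(1)}$ and every proof of it contains more than $2^{n-4}$ distinct terms (Theorem~\ref{thm.main}). So the shortest proof is exponentially larger than the theorem, and cuts save at most a polylogarithmic factor. These are Skolemized prenex sequents in logic without equality, the setting of~\cite{HLRW}.
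\item If the Skolem functions are replaced by existential quantifiers, then a bound of the same order holds for the number of quantifier inferences, even if equality is available and propositional reasoning is free (Theorem~\ref{thm.length}).
\item For every $\varepsilon>0$ it is NP-hard, given a cut-free proof of size $N$, to distinguish the case that $\Pi_1$-cuts reduce the size to $N^\varepsilon$ from the case that every proof has size at least $N^{1-\varepsilon}$ (Theorem~\ref{thm.hard}). Returning the input unchanged is an approximation with ratio $N$, so the exponent is optimal.
\end{enumerate}

The main difficulty is that a cut-formula may quantify over addresses of parts of the cut-free proof, and so may describe exponentially many inferences at once. A lower bound has to exclude all such descriptions, although the cut-free proof is completely regular. We do this semantically. We define a notion of truth for formulas with few terms, for which all rules of the sequent calculus are sound and in which the contradictory set $\Gamma_n$ is true.

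The closest earlier work concerns grammars. Eberhard and Hetzl~\cite{EH} constructed incompressible finite languages and transferred the result to proofs with $\Pi_1$-cuts. Eberhard, Ebner and Hetzl~\cite{EEH} determined the complexity of finding a minimal covering grammar with a fixed number of non-terminals, and Hetzl and Shadman~\cite{HS} have recently shown that the regular cover problem is NP-complete. Such results apply to the cuts which the grammars describe. For arbitrary cuts, strong lower bounds are known from self-reference, as for finite consistency statements; see~\cite{Pudlak}. To our knowledge, no explicit exponential lower bound for proofs with cut has been matched by cut-free proofs before. Finding short proofs of a given \emph{formula} is known to be hard in several senses~\cite{Buss,ABMP,AM}. In our problem a proof is part of the input, and the hardness holds even if this proof is nearly optimal among the cut-free ones.

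Our construction draws on several sources. The underlying contradiction is Tseitin's parity principle~\cite{Tseitin}. Hiding parities in pairs of indistinguishable individuals is the idea of Cai, F\"urer and Immerman~\cite{CFI}, and evaluating only small linear combinations of constraints is familiar from Grigoriev's degree bounds~\cite{Grigoriev}. Locally consistent structures were used by Hirsch, Hodkinson and Maddux~\cite{HHM} to bound the number of variables in proofs. The combinatorial input is the coboundary expansion of the cube, due to Gromov~\cite{Gromov}; high-dimensional expansion has been applied to propositional lower bounds in~\cite{DFHT}.

Section~\ref{sec.example} explains the idea and Section~\ref{sec.infra} fixes the tools. Section~\ref{sec.sequents} defines the sequents and their cut-free proofs. The lower bound is proved in Section~\ref{sec.lower} and extended to proof length and equality in Section~\ref{sec.general}. Section~\ref{sec.hard} contains the hardness results.

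\section{A Motivating Example}\label{sec.example}

The clauses
\begin{equation}\label{eq.Z}
\forall x\,Z_n(x),\qquad
\forall x\,(Z_{l+1}(f_0x)\land Z_{l+1}(f_1x)\impl Z_l(x))\quad(0\le l<n),\qquad
\neg Z_0(a)
\end{equation}
are contradictory. A cut-free refutation needs all $2^n$ instances $Z_n(f_{b_n}\cdots f_{b_1}a)$. With the cut-formulas $\forall x\,Z_l(x)$ there is a refutation of polynomial size. Each of these lemmas summarizes a large subtree of the cut-free proof by one atom.

To prevent such summaries we replace the tree by the $n$-dimensional cube. Put a propositional variable on every edge. Require that the number of false edges at a vertex is odd at the origin and even elsewhere. This is contradictory, and the natural lemma states that an even number of false edges leaves each subcube that misses the origin.

Now attach a set of individuals to every square of the cube, and let the atom of an edge depend on a choice of one individual from each square containing that edge. The lemma then holds only if all edges of a square use the same individual. Intuitively, a formula can ensure this only by naming the individuals, and it has to name exponentially many. A cut-free proof has no such problem, since it simply reuses its terms.

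\section{Proof-Theoretic Infrastructure}\label{sec.infra}

\subsection{Proofs and their Size}

Sequents $\Gamma\seq\Delta$ are pairs of finite sets of formulas. We use separate alphabets for parameters and for bound variables, and call both \emph{variables}. Terms and subformulas may contain both kinds. The terms substituted in quantifier inferences contain no bound variables, and each such inference introduces a single quantifier. Equality is not built in, except where we say so.

A \emph{proof} is a tree-like $\LK$-proof, possibly with cuts. Its \emph{size} is the number of symbol occurrences and its \emph{length} is the number of inferences. A $\Pi_1$-cut has a cut-formula $\forall x\,A$ and a $\Pi_2$-cut has a cut-formula $\forall\bar x\exists\bar y\,A$, with $A$ quantifier-free. The lower bounds hold for a more liberal notion.

\begin{definition}
A \emph{derivation} is a sequence of sequents each of which follows from an earlier one by one of the four quantifier rules of $\LK$, or is a tautological consequence of earlier ones. Here atoms and formulas beginning with a quantifier are treated as propositional variables.
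\end{definition}

Every proof is a derivation. Derivations may share subproofs and may use symbols that do not occur in the end-sequent.

If $\Gamma$ is a set of universal sentences, a \emph{Herbrand-sequent} of $\Gamma\seq$ is a tautological sequent $H\seq$ in which $H$ consists of instances of their matrices. The instances used in a cut-free proof of $\Gamma\seq$ form a Herbrand-sequent~\cite[Section 4]{HLRW}. In particular, the size of the proof is at least their number.

\subsection{The Cube}

The vertices of the $n$-cube are the elements of $\{0,1\}^n$. An \emph{edge} has one direction $i$ and is determined by its \emph{address}, the coordinates other than $i$. A \emph{square} has two directions $i,j$ and is likewise determined by the remaining $n-2$ coordinates. An edge of direction $i$ lies in $n-1$ squares, one for each direction $k\neq i$, and any two of these determine the edge.

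We regard sets as vectors over $\Ft$, so $+$ is symmetric difference. For a set $S$ of vertices, $\delta S$ is the set of edges with exactly one end in $S$. For a set $Y$ of edges, $\delta Y$ is the set of squares containing an odd number of edges of $Y$. Both maps are linear and $\delta\delta S=\emptyset$. The following is known~\cite{Gromov,KM}; we include the short proof.

\begin{lemma}\label{lem.cube}
\begin{enumerate}
\item For every set $S$ of vertices, $S$ or its complement has at most $|\delta S|$ elements.
\item For every set $Y$ of edges there is a set $S$ of vertices with $|Y+\delta S|\le|\delta Y|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. Split the cube along direction $n$ into two facets. For (2), first add a suitable $\delta S$ so that $Y$ has no edge of direction $n$. In both cases let $X$ be the given set, and let $X_0,X_1$ be its parts in the two facets, viewed in the $(n-1)$-cube. Then
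\[
|\delta X|=|\delta X_0|+|\delta X_1|+|X_0+X_1|.
\]
We may assume $|\delta X_0|\le|\delta X_1|$. By the induction hypothesis we can achieve $|X_0|\le|\delta X_0|$, in (1) by complementing $X$ and in (2) by adding a set $\delta(S'\times\{0,1\})$. This changes none of the three summands. Now $|X|\le 2|X_0|+|X_0+X_1|\le|\delta X|$.
\end{proof}

Call a set $Y$ of edges \emph{closed} if $\delta Y=\emptyset$. Let $Y$ be closed and $|Y|<2^{n-1}$. By Lemma~\ref{lem.cube}, $Y=\delta S$ for some $S$ with $|S|\le|Y|$. As the cube is connected, $S$ is the only set with $\delta S=Y$ and $|S|<2^{n-1}$. Define
\[
\beta(Y)=1\ \text{ if $S$ contains the origin $\bar 0$},\qquad \beta(Y)=0\ \text{ otherwise}.
\]
If $Y_1,\dots,Y_r$ are closed, then
\begin{equation}\label{eq.beta}
\sum_i|Y_i|<2^{n-1}\quad\text{implies}\quad\beta\Big(\sum_iY_i\Big)=\sum_i\beta(Y_i),
\end{equation}
because the sum of the corresponding sets $S_i$ has fewer than $2^{n-1}$ elements.

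\section{The Sequents and their Cut-Free Proofs}\label{sec.sequents}

Fix $n\ge10$. We use constants $0,1,a$, unary function symbols $f_0,f_1$ and, for $1\le j<i\le n$, a unary symbol $h_{ij}$ and an $(n-2)$-ary symbol $g_{ij}$. The predicate symbols are $B_0$, $B_1$, $D_0,\dots,D_{n-2}$, $L_{ij}=L_{ji}$ and $A_i$. The variables are $z$, $v_1,\dots,v_n$ and $x_{ij}=x_{ji}$ for $i\ne j$.

For an $n$-tuple $\bar u$ of terms let $\bar u\setminus I$ be the result of deleting the entries with index in $I$. We abbreviate
\begin{align*}
L_{ij}(\bar u;t)&=L_{ij}(\bar u\setminus\{i,j\},\,t), &
A_i(\bar u;\bar x)&=A_i(\bar u\setminus\{i\},\,(x_{ik})_{k\ne i}),\\
\bar v^{\,l}&=(0,\dots,0,1,v_{l+1},\dots,v_n), &
\hat g_{ij}&=g_{ij}((x_{ik})_{k\ne i,j}).
\end{align*}
The atom $L_{ij}(\bar u;t)$ says that $t$ is an individual of the square of directions $i,j$ through the vertex $\bar u$. The atom $A_i(\bar u;\bar x)$ belongs to the edge of direction $i$ through $\bar u$.

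\begin{definition}
$\Gamma_n$ consists of the universal closures of the following Horn clauses.
\begin{align*}
&\text{(S)}&&B_0(0),\qquad B_1(1),\qquad D_0(a)\\
&\text{(T)}&&D_l(v_1,\dots,v_l,z)\land B_b(v_{l+1})\impl D_{l+1}(v_1,\dots,v_{l+1},f_bz)&&0\le l<n-2,\ b\in\{0,1\}\\
&\text{(F)}&&D_{n-2}(\bar v^{\,l}\setminus\{i,j\},z)\impl L_{ij}(\bar v^{\,l};h_{ij}z)&&1\le l<j<i\le n\\
&\text{(G)}&&\textstyle\bigwedge_{k\ne i,j}L_{ik}(\bar v^{\,j};x_{ik})\impl L_{ij}(\bar v^{\,j};\hat g_{ij})&&1\le j<i\le n\\
&\text{(G$'$)}&&\textstyle\bigwedge_{k\ne i,j}L_{ik}(\bar v^{\,j};x_{ik})\impl A_i(\bar v^{\,j};\bar x)\sub{x_{ij}}{\hat g_{ij}}&&1\le j<i\le n\\
&\text{(V)}&&\textstyle\bigwedge_{k\ne i}A_k(\bar v^{\,i};\bar x)\impl A_i(\bar v^{\,i};\bar x)&&1\le i\le n\\
&\text{(R)}&&\textstyle\neg\bigwedge_{k}A_k(\bar 0;\bar x)
\end{align*}
\end{definition}

Clearly $\Gamma_n$ can be computed in time $n^{O(1)}$. Clauses (T) and (F) supply individuals for some of the squares. Clauses (G) and (G$'$) choose individuals for the others so that all edges outside a spanning tree become true. Then (V) propagates truth along the tree to the origin, where it contradicts (R). We now make this precise.

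A square with directions $j<i$ is \emph{free} if it has a coordinate $1$ at a position below $j$. Otherwise it is \emph{dependent of level $j$}. An edge of direction $i$ is a \emph{tree edge} if it has no coordinate $1$ at a position below $i$. Otherwise its \emph{level} is the first such position $j$. In the latter case the square of directions $j,i$ through the edge is dependent of level $j$, and this is a bijection between non-tree edges and dependent squares. Consider another square through the same edge, with directions $i,k$. It is dependent of level $k$ if $k<j$, and free if $k>j$.

For a word $p=b_1\cdots b_l$ let $a_p=f_{b_l}\cdots f_{b_1}a$. We define a term $t_u$ for every square $u$, with directions $j<i$. If $u$ is free with address $p$, then $t_u=h_{ij}a_p$. If $u$ is dependent, then $t_u$ is $g_{ij}$ applied to the terms of the other squares through the corresponding edge. This is a recursion on the level.

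The \emph{canonical atoms} are $B_0(0)$, $B_1(1)$, the atoms $D_{|p|}(p,a_p)$, for each square $u$ its $L$-atom with individual $t_u$, and for each edge $e$ its $A$-atom with individuals $(t_u)_{u\ni e}$.

\begin{lemma}\label{lem.canonical}
If all hypotheses of an instance of one of the clauses (S)--(V) are canonical, then so is its conclusion. Each canonical atom is the conclusion of exactly one such instance, and exactly one instance of (R) consists of canonical atoms.
\end{lemma}
\begin{proof}
Every variable of a clause occurs in a hypothesis, or in an atom of (R). So canonical hypotheses force the $v_k$ to be $0$ or $1$, and they force $z$ and the $x_{jk}$ to be the terms $a_p$ and $t_u$ determined by the address. The conclusion is then canonical by definition. The $B$- and $D$-atoms are produced by (S) and (T), free squares by (F), dependent squares by (G), non-tree edges by (G$'$) and tree edges by (V). In each case the atom determines the clause and the instance.
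\end{proof}

We call these instances canonical too. Form a tree whose root is the canonical instance of (R), and in which the children of a node are the canonical instances producing its hypotheses. Let $H_n$ be the set of instances in this tree.

\begin{proposition}\label{prop.upper}
We have $2^n\le|H_n|\le 2^nn^{O(1)}$. The sequent $\Gamma_n\seq$ has a cut-free proof $\pi_n$ of size $2^nn^{O(1)}$ with Herbrand-sequent $H_n\seq$, and $\pi_n$ can be computed in time $2^{O(n)}$.
\end{proposition}
\begin{proof}
Let the \emph{weight} of a subtree be the total size of its instances. Below, $P$ denotes a sufficiently large polynomial in $n$.

The term of a free square has size $n$. If $s_j$ is the largest size of a term of level $j$, then $s_j\le n^2+\sum_{k<j}s_k$, so $s_j\le n^22^{j-1}$. The subtree of a free square has polynomial weight. If $w_j$ is the largest weight of the subtree at an instance of (G) or (G$'$) of level $j$, then $w_j\le P2^j+\sum_{k<j}w_k$. Hence $w_j\le Pj2^j$.

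Consider the instance of (V) at a vertex $v$ whose first $1$ is at position $i$. The dependent squares through $v$ have level at most $i$, so the instance has size at most $P2^i$. For $k>i$ its $k$-th hypothesis is produced by an instance of (G$'$) of level $i$. For $k<i$ it is produced by the instance of (V) at the vertex obtained from $v$ by setting coordinate $k$ to $1$. The children of the root are the instances of (V) at the unit vectors.

Thus every vertex other than $\bar 0$ occurs exactly once, below the vertex obtained by clearing its first $1$. Together with the root this gives $|H_n|\ge2^n$. There are $2^{n-i}$ vertices whose first $1$ is at position $i$, and each contributes weight $2^in^{O(1)}$. The root has size at most $P2^n$. So the whole tree has weight $2^nn^{O(1)}$.

For a node $C$ with hypotheses $E_1,\dots,E_r$ and conclusion $E$, we infer $\Gamma_n\seq E$ from the sequents $\Gamma_n\seq E_1,\dots,\Gamma_n\seq E_r$ by $\land_{\mathrm r}$, $\impl_{\mathrm l}$, $\forall_{\mathrm l}$ and weakening. This takes $n^{O(1)}$ sequents, each of size $n^{O(1)}$ times the size of $C$. The root is treated likewise, with $\neg_{\mathrm l}$.
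\end{proof}

\section{The Lower Bound}\label{sec.lower}

Put $K=2^{n-4}$. Note that $2n+3\le K$ and $7K<2^{n-1}$. Our notion of truth has two layers. An ordinary structure $\Base$ records to which square a term belongs. A linear functional, defined for at most $K$ terms at a time, decides the $A$-atoms.

\subsection{States}

The elements of $\Base$ are the bits $0$ and $1$, a \emph{token} $\langle p\rangle$ for each binary word $p$ of length at most $n-2$, and the squares. The constants $0,1$ denote the bits and $a$ denotes the token of the empty word. The functions are as follows.
\begin{itemize}
\item $f_b\langle p\rangle=\langle pb\rangle$ if $|p|<n-2$.
\item $h_{ij}\langle p\rangle$ is the square with directions $i,j$ and address $p$ if $|p|=n-2$.
\item If there is an edge $e$ of direction $i$ such that each $u_k$ is the square of directions $i,k$ through $e$, then $g_{ij}((u_k)_{k\neq i,j})$ is the square of directions $i,j$ through $e$.
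\end{itemize}
All other function values, including those of symbols not in $\Gamma_n$, are the bit $0$.

In address positions, and as the argument of $B_b$, every element other than the bit $1$ is read as $0$. With this reading, $B_b(d)$ holds iff $d$ is $b$, and $D_l(p,d)$ holds iff $d=\langle p\rangle$. The atom $L_{ij}(v;d)$ holds iff $d$ is the square of directions $i,j$ through $v$. The atom $A_i(v;(u_k)_{k\neq i})$ holds iff each $u_k$ is the square of directions $i,k$ through $v$. Other predicate symbols may be interpreted in any way. All clauses of $\Gamma_n$ except (R) hold in $\Base$.

A \emph{domain} is a set of at most $K$ terms which is closed under subterms. Let $\cS$ be a domain and let $\alpha$ assign elements of $\Base$ to the variables in $\cS$. Write $\alpha(r)$ for the value of a term $r$, and $\cS^\square$ for the set of terms in $\cS$ whose value is a square. For $m\subseteq\cS^\square$ let
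\[
\lambda(m)=\sum_{r\in m}\{\alpha(r)\}.
\]
Call $m$ \emph{fillable} if $\lambda(m)=\delta Y$ for some set $Y$ of edges. The fillable sets form a vector space.

By Lemma~\ref{lem.cube} we can fix, once and for all, for every set $\omega$ of the form $\delta Y$ a set $\omega^\sharp$ of edges with $\delta(\omega^\sharp)=\omega$ and $|\omega^\sharp|\le|\omega|$. For fillable $m$ we write $m^\sharp$ for $\lambda(m)^\sharp$. Then $|m^\sharp|\le K$ and $\emptyset^\sharp=\emptyset$.

Let $W(\cS)$, which depends on $\alpha$, be the set of pairs $(m,c)$ with $m$ fillable and $c\in\Ft$. Define
\[
(m,c)+(m',c')=\big(m+m',\ c+c'+\beta(m^\sharp+m'^\sharp+(m+m')^\sharp)\big).
\]
For a set $Y$ of at most $K$ edges with $\delta Y=\lambda(m)$, put $[Y,m]=(m,\beta(Y+m^\sharp))$. In particular $[Y,\emptyset]=(\emptyset,\beta(Y))$.

\begin{lemma}\label{lem.space}
$W(\cS)$ is a vector space over $\Ft$ with zero $(\emptyset,0)$. If $[Y,m]$ and $[Y',m']$ are defined and $|Y+Y'|\le K$, then
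\begin{equation}\label{eq.add}
[Y,m]+[Y',m']=[Y+Y',m+m'].
\end{equation}
\end{lemma}
\begin{proof}
Addition is commutative, $(\emptyset,0)$ is neutral, and every element is its own inverse. Both bracketings of $(m,c)+(m',c')+(m'',c'')$ have second component
\[
c+c'+c''+\beta\big(m^\sharp+m'^\sharp+m''^\sharp+(m+m'+m'')^\sharp\big).
\]
This follows from~\eqref{eq.beta}, applied to two closed sets of total size at most $6K$. For~\eqref{eq.add}, apply~\eqref{eq.beta} to $Y+m^\sharp$, $Y'+m'^\sharp$ and $m^\sharp+m'^\sharp+(m+m')^\sharp$, whose total size is at most $7K$.
\end{proof}

Suppose that an $A$-atom with terms from $\cS$ is true in $\Base$ under $\alpha$. It determines an edge $e$. The set $m$ of its last $n-1$ arguments satisfies $\lambda(m)=\delta\{e\}$. We call $[\{e\},m]$ the \emph{vector} of the atom. Likewise, a term $r=g_{ij}(\bar r)$ in $\cS^\square$ determines an edge $e$. Its \emph{vector} is $[\{e\},m]$, where $m$ consists of $r$ and its arguments. We call such an $r$ a \emph{$g$-term}.

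\begin{definition}
A \emph{state} on $\cS$ is a pair $s=(\alpha,\sigma)$, where $\alpha$ is an assignment to the variables in $\cS$ and $\sigma\colon W(\cS)\to\Ft$ is linear, $\sigma(\emptyset,1)=1$, and $\sigma$ vanishes on the vector of every $g$-term in $\cS^\square$.

An atom with terms from $\cS$ is \emph{true in $s$} if it is true in $\Base$ under $\alpha$ and, in case it is an $A$-atom, $\sigma$ vanishes on its vector.
\end{definition}

One may think of each square as having two individuals, where exchanging them flips the atoms of its four edges. Then $\sigma([Y,m])$ is the parity of the number of false edges in $Y$ when the individuals named in $m$ are used. The choice for the other squares does not affect this parity.

\begin{lemma}\label{lem.axioms}
The matrix of each clause of $\Gamma_n$ is true in every state whose domain contains its terms.
\end{lemma}
\begin{proof}
Clauses (S), (T), (F) and (G) contain no $A$-atom and hold in $\Base$. If the hypotheses of (G$'$) are true, then its conclusion holds in $\Base$ and has the same vector as the $g$-term $\hat g_{ij}$. So it is true.

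Suppose that the hypotheses of (V), or the atoms of (R), are true. Let $v$ be the vertex denoted by $\bar v^{\,i}$ or $\bar0$. Then every $x_{jk}$ denotes the square of directions $j,k$ through $v$, so all $n$ atoms of the clause hold in $\Base$. Each $x_{jk}$ occurs in exactly two of them. By~\eqref{eq.add} the sum of their vectors is
\[
[\delta\{v\},\emptyset]=(\emptyset,\beta(\delta\{v\})).
\]
For (V) we have $v\ne\bar0$, so the sum is zero. As $\sigma$ vanishes on $n-1$ of the vectors, it vanishes on the last. For (R) the sum is $(\emptyset,1)$, so $\sigma$ cannot vanish on all of them.
\end{proof}

\subsection{Extending and Gluing States}

Let $\theta$ be a substitution, let $\cA$ and $\cS$ be domains with $\cA\theta\subseteq\cS$, and let $s=(\alpha,\sigma)$ be a state on $\cS$. Give each variable $y\in\cA$ the value $\alpha^\theta(y)=\alpha(y\theta)$. For $m\subseteq\cA^\square$ put $m\theta=\sum_{r\in m}\{r\theta\}$. Then $\lambda(m\theta)=\lambda(m)$, and therefore
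\[
\theta_*\colon W(\cA)\to W(\cS),\qquad(m,c)\mapsto(m\theta,c)
\]
is linear and sends $[Y,m]$ to $[Y,m\theta]$. It sends the vector of a $g$-term or atom $X$ to the vector of $X\theta$. Hence $s^\theta=(\alpha^\theta,\sigma\circ\theta_*)$ is a state on $\cA$, the \emph{pull-back} of $s$. An atom $X$ is true in $s^\theta$ iff $X\theta$ is true in $s$.

If $\theta$ is the identity, we call $s^\theta$ the \emph{restriction} of $s$ and call $s$ an \emph{extension} of $s^\theta$. Pull-back commutes with restriction. There is a state on the empty domain.

\begin{lemma}[Extension]\label{lem.ext}
Let $\cS\subseteq\cS'$ be domains. Every state on $\cS$ extends to $\cS'$. The extension is unique if every term in $\cS'\setminus\cS$ contains two different variables.
\end{lemma}
\begin{proof}
We add one term $r$ at a time, after its proper subterms. If $r$ is a variable, give it any value. If the value of $r$ is not a square, the space $W$ does not change. Otherwise the old space consists of the pairs $(m,c)$ with $r\notin m$, so it has codimension at most $1$ in the new space. If $r$ is a $g$-term, its vector lies outside the old space, and exactly one linear extension of $\sigma$ vanishes on it. If $r$ is not a $g$-term, any linear extension will do.

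A term whose value is a token has the form $f_{b_l}\cdots f_{b_1}y$, where $y$ is a variable or $a$. So a term with two different variables whose value is a square is a $g$-term. This gives uniqueness.
\end{proof}

\begin{lemma}[Gluing]\label{lem.glue}
Let $\cA\theta\subseteq\cS$ be as above. Let $\cN$ be a set of terms which is disjoint from $\cA\cup\cS$ and whose elements are fixed by $\theta$, such that $\cA\cup\cN$ and $\cS\cup\cN$ are domains. Let $s$ be a state on $\cS$, and let $s''$ be a state on $\cA\cup\cN$ that extends $s^\theta$. Then $s$ has an extension $s'$ to $\cS\cup\cN$ whose pull-back to $\cA\cup\cN$ is $s''$.
\end{lemma}
\begin{proof}
Let $s=(\alpha,\sigma)$ and $s''=(\alpha'',\sigma'')$. Extend $\alpha$ to $\alpha'$ by using $\alpha''$ on the variables in $\cN$. Then $(\alpha')^\theta=\alpha''$, so $\theta_*\colon W(\cA\cup\cN)\to W(\cS\cup\cN)$ is defined.

Suppose that $w''=(m,c)$ and $\theta_*w''\in W(\cS)$. A term of $m\cap\cN$ cannot cancel in $m\theta$, because $\cA\theta$ is disjoint from $\cN$. So $m\subseteq\cA$, and therefore $\sigma''(w'')=\sigma(\theta_*w'')$. It follows that
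\[
\sigma'(w+\theta_*w'')=\sigma(w)+\sigma''(w'')
\]
is a well-defined linear map on $W(\cS)+\theta_*W(\cA\cup\cN)$. Extend it linearly to $W(\cS\cup\cN)$. It agrees with $\sigma$ on $(\emptyset,1)$ and on the vectors of $g$-terms in $\cS$. The vector of a $g$-term in $\cN$ is the $\theta_*$-image of its vector in $W(\cA\cup\cN)$, so $\sigma'$ vanishes on it too. Thus $(\alpha',\sigma')$ is the required state.
\end{proof}

\subsection{Soundness}

For a formula $A$ we define a set $\Tm(A)$ of terms which is closed under subterms. For an atom it consists of all subterms of the arguments. For a propositional connective it is the union of the sets of the components. For a quantifier,
\[
\Tm(\exists y\,A)=\Tm(\forall y\,A)=\{r\in\Tm(A)\mid y\text{ does not occur in }r\}.
\]
Call $A$ \emph{narrow} if $|\Tm(B)|\le K$ for every subformula $B$ of $A$, including $A$ itself.

\begin{definition}
For a narrow formula $A$ and a state $s$ on $\Tm(A)$ we define $s\models A$ as follows. For atoms it is truth in $s$. Propositional connectives are evaluated classically, on the restrictions of $s$. Finally, $s\models\exists y\,B$ iff some extension of $s$ to $\Tm(B)$ satisfies $B$, and $s\models\forall y\,B$ iff all such extensions do. For a state on a larger domain, $s\models A$ refers to its restriction to $\Tm(A)$.
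\end{definition}

\begin{lemma}[Substitution]\label{lem.subst}
Let $\theta=\sub xt$, where no variable of $t$ is quantified in $A$, and let $A$ and $A\theta$ be narrow. Then $\Tm(A)\theta\subseteq\Tm(A\theta)$, and for every state $s$ on $\Tm(A\theta)$ we have $s\models A\theta$ iff $s^\theta\models A$.
\end{lemma}
\begin{proof}
The inclusion is immediate by induction on $A$, and we prove the equivalence in the same way. Atoms were treated above, and connectives are clear. If $A$ begins with a quantifier on $x$, then $A\theta=A$ and $s^\theta=s$. By duality it remains to consider $A=\exists y\,B$ with $y\neq x$.

Suppose that an extension $s'$ of $s$ to $\Tm(B\theta)$ satisfies $B\theta$. Then $(s')^\theta$ extends $s^\theta$, and it satisfies $B$ by the induction hypothesis.

Conversely, suppose that an extension $s''$ of $s^\theta$ to $\Tm(B)$ satisfies $B$. Put $\cA=\Tm(A)$ and $\cS=\Tm(A\theta)$. Let $\cN$ consist of the terms in $\Tm(B)$ that contain $y$ but not $x$. These terms are fixed by $\theta$, and none lies in $\cA\cup\cS$. Each of their subterms lies in $\cN$ or in $\cA\cap\cS$. So $\cA\cup\cN\subseteq\Tm(B)$ and $\cS\cup\cN\subseteq\Tm(B\theta)$ are domains.

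By Lemmas~\ref{lem.glue} and~\ref{lem.ext} there is an extension $s'$ of $s$ to $\Tm(B\theta)$ such that $(s')^\theta$ agrees with $s''$ on $\cA\cup\cN$. The remaining terms of $\Tm(B)$ contain both $x$ and $y$. So $(s')^\theta=s''$ by the uniqueness in Lemma~\ref{lem.ext}. The induction hypothesis gives $s'\models B\theta$.
\end{proof}

Call a derivation \emph{narrow} if all its formulas are narrow and the union $\cU$ of the sets $\Tm(A)$, for $A$ a member of one of its sequents, has at most $K$ elements.

\begin{proposition}\label{prop.sound}
Every sequent of a narrow derivation is true in every state on $\cU$.
\end{proposition}
\begin{proof}
We use induction along the derivation. A state on $\cU$ evaluates the connectives classically, so tautological inferences preserve truth. By duality it suffices to treat the rules for $\exists$.

For $\exists_{\mathrm r}$, let $\theta=\sub xt$ and $s\models A\theta$. By Lemma~\ref{lem.subst} the pull-back of $s$ to $\Tm(A)$ satisfies $A$. It agrees with $s$ on $\Tm(\exists x\,A)$, since $\theta$ fixes these terms. Hence $s\models\exists x\,A$.

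For $\exists_{\mathrm l}$ with eigenvariable $y$, suppose that $s$ falsifies the conclusion $\exists x\,A,\Gamma\seq\Delta$. Put $\cA=\Tm(\exists x\,A)$. Some state on $\Tm(A)$ agrees with $s$ on $\cA$ and satisfies $A$. As $y$ does not occur in $A$, renaming $x$ to $y$ gives a state $s''$ on $\Tm(A\sub xy)$ which agrees with $s$ on $\cA$ and satisfies $A\sub xy$.

Let $\cS$ be the set of terms in $\cU$ not containing $y$, and let $\cN$ be the set of terms in $\Tm(A\sub xy)$ containing $y$. Apply Lemma~\ref{lem.glue}, with the identity substitution, to $s''$ and the restriction of $s$ to $\cS$. Then extend the result to $\cU$. The new state satisfies $A\sub xy$. It agrees with $s$ on $\Gamma$ and $\Delta$, which do not contain $y$. So it falsifies the premise.
\end{proof}

\begin{theorem}\label{thm.main}
For every $n\ge10$, the sequent $\Gamma_n\seq$ has size $n^{O(1)}$ and a cut-free proof of size $2^nn^{O(1)}$. Every derivation of it contains more than $2^{n-4}$ distinct terms. In particular, every proof with cuts has size greater than $2^{n-4}$.
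\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{prop.upper}. A derivation with at most $K$ distinct terms, counting subterms and terms with bound variables, is narrow. By Lemma~\ref{lem.ext} there is a state on $\cU$. By Lemma~\ref{lem.axioms} it satisfies every member of $\Gamma_n$, so it falsifies the end-sequent. This contradicts Proposition~\ref{prop.sound}.
\end{proof}

\section{More General End-Sequents}\label{sec.general}

Theorem~\ref{thm.main} depends on the absence of equality, since a state need not treat $h_{ij}r$ and $h_{ij}r'$ alike when $r$ and $r'$ have the same value. It also counts terms rather than inferences. Both restrictions disappear if we undo the Skolemization.

Let $\Gamma_n^\exists$ be obtained from $\Gamma_n$ as follows. In the conclusions of (T) and (F), replace $f_bz$ and $h_{ij}z$ by a variable that is existentially quantified in front of the conclusion. Replace (G) and (G$'$) by
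\[
\textstyle\bigwedge_{k\ne i,j}L_{ik}(\bar v^{\,j};x_{ik})\impl\exists x_{ij}\,\big(L_{ij}(\bar v^{\,j};x_{ij})\land A_i(\bar v^{\,j};\bar x)\big).
\]
The only function symbols left are $0,1,a$. A \emph{derivation with equality} may also use the initial sequents $\seq r=r$ and $r=r',X\sub xr\seq X\sub x{r'}$ for atoms $X$.

\begin{theorem}\label{thm.length}
The sequent $\Gamma_n^\exists\seq$ has a cut-free proof of length $2^nn^{O(1)}$. Every derivation of it with equality has at least $2^{n-5}-n^{O(1)}$ quantifier inferences.
\end{theorem}
\begin{proof}
For the upper bound, list $H_n$ so that each hypothesis is produced before it is used, treating corresponding instances of (G) and (G$'$) together. Build the proof from the end-sequent upwards. For each instance, apply $\forall_{\mathrm l}$ and $\impl_{\mathrm l}$, prove the hypotheses from the atoms already in the antecedent, and add the conclusion to the antecedent. When the instance produces a new term $a_p$ or $t_u$, use $\exists_{\mathrm l}$ with a fresh parameter, which stands for that term from then on. Each instance costs $n^{O(1)}$ inferences, and (R) closes the proof.

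For the lower bound, take a derivation with equality that has $q$ quantifier inferences. We simplify it in two steps.

First, replace by $0$ every maximal term whose head is a function symbol other than $0,1,a$, and every parameter that is not the eigenvariable of any inference. This preserves the end-sequent, the initial sequents and all inferences.

Second, let the \emph{shape} of a formula be the result of erasing all its terms. Call a shape \emph{active} if it is the shape of the principal formula of a quantifier inference, or of a subformula of the end-sequent. Replace by $\bot$ every maximal subformula that begins with a quantifier and has an inactive shape. Substitution does not change shapes, so this replacement commutes with substitution. It also commutes with the connectives and with the quantifiers of active shape. Hence the result is again a derivation of the same end-sequent.

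Let $\ell$ be the size of $\Gamma_n^\exists$. Nested subformulas have different shapes, so quantifiers are now nested to depth at most $q+\ell$. The set $\cU$ contains only eigenvariables and the constants $0,1,a$. For a subformula $B$, the set $\Tm(B)$ contains in addition only variables bound above $B$. So the derivation is narrow if $2q+\ell+3\le K$. We show that this is impossible.

Declare $r=r'$ true in a state if $r$ and $r'$ have the same value and, when this value is a square, $\sigma$ vanishes on $[\emptyset,\{r\}+\{r'\}]$. We call this the vector of the equation. Truth of equations is respected by pull-back, so Lemma~\ref{lem.subst} and the induction in Proposition~\ref{prop.sound} remain valid.

The new initial sequents are true. This is clear for $\seq r=r$. Suppose that $r=r'$ and $X\sub xr$ are true. Then $X\sub x{r'}$ holds in $\Base$. The arguments of $X$ are variables or constants. So if the two atoms have vectors, then by~\eqref{eq.add} these differ by zero or by $[\emptyset,\{r\}+\{r'\}]$. Hence $X\sub x{r'}$ is true.

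Finally, the new axioms are true. Let $s$ satisfy the hypotheses of one of them, and extend $s$ to the term $f_bz$, $h_{ij}z$ or $\hat g_{ij}$ that was removed. The domain still has at most $2n+3$ terms. By Lemma~\ref{lem.axioms} the original conclusions are true in the extension, and its pull-back witnesses the existential quantifier. Thus every state on $\cU$ falsifies the end-sequent, a contradiction. We conclude that $q>(K-\ell-3)/2$.
\end{proof}

\section{The Complexity of Cut-Introduction}\label{sec.hard}

We now add clauses that make a short proof possible exactly if a given graph is $3$-colourable. Let $\cG$ be a graph, and let $m$ be the number of its vertices and edges together. Take a variable $w_p$ for each vertex $p$. The set $\Col(\cG)$ consists of the atoms $\Ne(c,c')$ for distinct $c,c'\in\{0,1,a\}$ and the universal closure of
\[
\textstyle\bigwedge_{\{p,p'\}\text{ edge of }\cG}\Ne(w_p,w_{p'})\impl\Key .
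\]
We use two kinds of shortcut. Let $\Theta_1$ consist of $\Gamma_n$, $\Col(\cG)$ and the clauses~\eqref{eq.Z}, with the first of these weakened to $\forall x\,(\Key\impl Z_n(x))$. Let $\Theta_2$ consist of $\Gamma_n$, $\Col(\cG)$ and the universal closures of
\[
\text{(U)}\qquad\textstyle\Key\land A_i(\bar v;\bar y)\land\bigwedge_{k\ne i}L_{ik}(\bar v;x_{ik})\impl A_i(\bar v;\bar x)\qquad(1\le i\le n).
\]
The first shortcut is a separate contradiction. The second only allows lemmas to be stated about the given refutation. Both $\Theta_1\seq$ and $\Theta_2\seq$ have the cut-free proof consisting of $\pi_n$ and a weakening.

\begin{lemma}\label{lem.no}
If $\cG$ is not $3$-colourable, then every derivation of $\Theta_1\seq$ or $\Theta_2\seq$ has size greater than $2^{n-4}$.
\end{lemma}
\begin{proof}
In $\Base$, let $\Key$ and all $Z_l$ be false, and let $\Ne$ hold exactly for pairs of distinct values of the constants $0,1,a$. Then all added clauses are true in every state, and the proof of Theorem~\ref{thm.main} applies.
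\end{proof}

\begin{lemma}\label{lem.yes}
If $\cG$ is $3$-colourable, then $\Theta_1\seq$ has a proof with $\Pi_1$-cuts and $\Theta_2\seq$ has a proof with $\Pi_2$-cuts, both of size $(n+m)^{O(1)}$.
\end{lemma}
\begin{proof}
A colouring yields a short cut-free proof of $\Col(\cG)\seq\Key$. For $\Theta_1$ we then cut on $\forall x\,Z_n(x),\dots,\forall x\,Z_0(x)$ in turn.

For $\Theta_2$, let $B=\bigwedge_{k}(B_0(v_k)\lor B_1(v_k))$. The cut-formulas are
\begin{align*}
&(1)_l&&\forall\bar v\,\exists z\,(B\impl D_l(v_1,\dots,v_l,z))&&0\le l\le n-2,\\
&(2)_{l,j,i}&&\forall\bar v\,\exists x\,(B\impl L_{ij}(\bar v^{\,l};x))&&l\le j<i,\\
&(3)_{j,i}&&\textstyle\forall\bar v\,\forall\bar x\,\big(B\land\bigwedge_{k\ne i}L_{ik}(\bar v^{\,j};x_{ik})\impl A_i(\bar v^{\,j};\bar x)\big)&&j\le i.
\end{align*}
By (S), the guard $B$ remains provable when some of the $v_k$ are replaced by $0$ or $1$.

The formulas $(1)_l$ follow one after another from (T), by a case distinction on $v_{l+1}$. For $l<j$, the formula $(2)_{l,j,i}$ follows from $(1)_{n-2}$ and (F).

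Next we prove $(2)_{j,j,i}$ by (G), for increasing $j$. We need individuals for the hypotheses $L_{ik}(\bar v^{\,j};x_{ik})$. For $k>j$ they are given by the case just proved. For $k<j$ they are given by $(2)_{k,k,i}$, instantiated at $\bar v^{\,j}$. Indeed, $\bar v^{\,j}$ begins with $k-1$ zeros, and $L_{ik}$ omits entry $k$. By the same case distinction, the formulas $(2)$ now supply an individual for every square through any of $\bar v^{\,1},\dots,\bar v^{\,n},\bar 0$.

For $j<i$, the formula $(3)_{j,i}$ follows from (G$'$) and (U). We prove $(3)_{i,i}$ for increasing $i$. Given the $x_{ik}$, choose individuals for the other squares through $\bar v^{\,i}$ by $(2)$. Then $A_k(\bar v^{\,i};\bar x)$ follows from $(3)_{i,k}$ if $k>i$, and from $(3)_{k,k}$ instantiated at $\bar v^{\,i}$ if $k<i$. Now apply (V).

Finally, choose individuals for the squares through $\bar0$. The formulas $(3)_{k,k}$ give all atoms of (R), a contradiction.

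There are $O(n^3)$ cut-formulas. Each has a cut-free proof of size $(n+m)^{O(1)}$ from $\Theta_2$ and the preceding ones. We keep it in the antecedent after cutting on it, so it is proved only once.
\end{proof}

\begin{lemma}\label{lem.unique}
For every graph $\cG$, each Herbrand-sequent of $\Theta_2\seq$ contains $H_n$, and each Herbrand-sequent of $\Theta_1\seq$ has at least $2^n$ instances.
\end{lemma}
\begin{proof}
A set of quantifier-free Horn clauses is unsatisfiable iff forward chaining derives all atoms of one of its negative clauses. We claim that all derived $B$-, $D$-, $L$- and $A$-atoms are canonical, and that each is first derived by its canonical instance. For the clauses of $\Gamma_n$ this is Lemma~\ref{lem.canonical}. If the $A$- and $L$-hypotheses of an instance of (U) are canonical, then its conclusion is one of its hypotheses, so it derives nothing new.

Hence a refutation that ends with (R) uses the canonical instance of (R) and, going backwards, all of $H_n$. The only other possibility is a refutation of $\Theta_1$ that ends with $\neg Z_0(a)$. It needs $\Key\impl Z_n(a_p)$ for all $2^n$ words $p$ of length $n$.
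\end{proof}

\begin{theorem}\label{thm.hard}
Let $0<\varepsilon<\frac12$. Given a cut-free proof $\pi$ of size $N$ of a sequent $S$ whose antecedent consists of universal Horn clauses and whose succedent is empty, it is NP-hard to distinguish between:
\begin{enumerate}
\item $S$ has a proof with $\Pi_1$-cuts of size at most $N^\varepsilon$;
\item every derivation of $S$, with arbitrary cuts, has size at least $N^{1-\varepsilon}$.
\end{enumerate}
This holds even if all cut-free proofs of $S$ are promised to have size at least $N^{1-\varepsilon}$. With $\Pi_2$ in place of $\Pi_1$, it holds even if in addition the Herbrand-sequent of $\pi$ is promised to be contained in every Herbrand-sequent of $S$.
\end{theorem}
\begin{proof}
We reduce from $3$-colourability. Let $\pi$ be $\pi_n$ followed by a weakening to $\Theta_1\seq$, or to $\Theta_2\seq$ for the second statement. Choose a constant $c\geq 1$ such that the proofs in Lemma~\ref{lem.yes} have size at most $(n+m)^c$ and such that $2^n\le N\le2^nn^c+cm$. Put
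\[
n=\lceil(c+1)\varepsilon^{-1}\log_2m\rceil .
\]
Then $\pi$ is computable in time polynomial in $m$. For all sufficiently large $m$ we have $n\geq 10$ and
\[
(n+m)^c\le m^{c+1}\le N^\varepsilon,\qquad N^{1-\varepsilon}\le(2^{n+1}n^c)^{1-\varepsilon}\le2^{n-4}.
\]
So (1) holds if $\cG$ is $3$-colourable, by Lemma~\ref{lem.yes}, and (2) holds otherwise, by Lemma~\ref{lem.no}. The promises hold by Lemma~\ref{lem.unique}.
\end{proof}

\begin{corollary}
Let $0<\varepsilon<1$. The following are equivalent:
\begin{enumerate}
\item $\mathrm{P}=\mathrm{NP}$.
\item Some polynomial-time algorithm transforms every cut-free proof, of size $N$, into a proof of the same sequent whose size is at most $N^{1-\varepsilon}$ times the minimum.
\end{enumerate}
\end{corollary}
\begin{proof}
An algorithm as in (2) decides the problem of Theorem~\ref{thm.hard} with parameter $\varepsilon/3$. Conversely, a smallest proof has size at most $N$, so it can be found in polynomial time if $\mathrm{P}=\mathrm{NP}$.
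\end{proof}

Under a stronger assumption, even exponential savings cannot be found.

\begin{corollary}
Assume the Exponential Time Hypothesis. Then there is a constant $d$ with the following property. No polynomial-time algorithm finds a proof of size at most $N/\log^dN$ for every cut-free proof of size $N$ whose end-sequent has a proof with $\Pi_1$-cuts of size at most $\log^dN$.
\end{corollary}
\begin{proof}
Use $\Theta_1$ with $n=\lceil\sqrt m\,\rceil$, and take $d=2c+1$. For large $m$ we have $(n+m)^c\le\log^dN$ and $N/\log^dN\le2^{n-4}$. By Lemmas~\ref{lem.no} and~\ref{lem.yes}, such an algorithm would decide $3$-colourability in time $2^{O(\sqrt m)}$. This contradicts the hypothesis~\cite{IPZ}.
\end{proof}

The hardness also carries over to proof length and to logic with equality.

\begin{corollary}
Let $0<\varepsilon<\frac12$. Given a cut-free proof of length $N$ of an arbitrary sequent $S$, it is NP-hard to distinguish the case that $S$ has a proof with $\Pi_2$-cuts of size at most $N^\varepsilon$ from the case that every derivation of $S$ with equality has at least $N^{1-\varepsilon}$ quantifier inferences.
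\end{corollary}
\begin{proof}
Replace $\Gamma_n$ by $\Gamma_n^\exists$ in $\Theta_2$, and use the cut-free proof from Theorem~\ref{thm.length}, which is computable in time $2^{O(n)}$. The proof of Lemma~\ref{lem.yes} goes through, with $\exists_{\mathrm l}$ supplying the individuals. If $\cG$ is not $3$-colourable, interpret $\Key$ and $\Ne$ as in Lemma~\ref{lem.no}. Then the proof of Theorem~\ref{thm.length} gives the lower bound $2^{n-5}-(n+m)^{O(1)}$. Choose $n$ as in Theorem~\ref{thm.hard}, with a sufficiently large $c$.
\end{proof}

\section{Conclusion and Future Work}

We have shown that there are short Horn sequents whose exponentially large cut-free proofs are optimal, up to a polylogarithmic factor, among all proofs with cuts. We have also shown that it is NP-hard to tell such proofs from proofs that $\Pi_1$-cuts compress almost completely. Neither result depends on grammars or on a particular way of computing cut-formulas. So richer classes of grammars or cuts cannot lead to an efficient method with a non-trivial worst-case guarantee on proof size, unless $\mathrm{P}=\mathrm{NP}$. Guarantees will have to come from restrictions on the input proofs.

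Several questions remain. Our lower bound for Skolemized sequents excludes equality and counts terms, while the bound that allows equality and counts inferences uses existential axioms. We do not know an explicit family that combines Skolemized form with either of these features. The signature of $\Gamma_n$ grows with $n$, and it would be interesting to obtain the same gap over one fixed finite theory. Finally, the short proofs in Theorem~\ref{thm.hard} use instances of the end-sequent beyond those of the input proof. What is the complexity of cut-introduction if cut-elimination is required to return exactly the given Herbrand-sequent?

\end{document}
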